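# A limit field for convex range queries in random quadtrees and k-d trees with dependent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study range search in quadtrees and $k$-d trees built from $n$ independent points of $\mathbb R^d$, $d\ge2$. Limit theorems for the cost have been confined to axis-parallel queries and to data with independent coordinates. We remove both restrictions. The data may follow any density in a class that contains all nondegenerate Gaussian laws and all positive Hölder densities on a cube, and the range may be any closed convex set or any monotone set. Let $C_n(A)$ be the number of nodes that a query with range $A$ visits without reporting them. We prove that $n^{-\beta}C_n$ converges to a nonzero random field, uniformly over all these ranges, almost surely and in every $L^p$. The exponent solves $(\beta+2)(\beta+1)^{d-1}=2^d$, whatever the law of the data. In particular, the worst convex query is only a random constant factor more wasteful than a fixed partial match query with one specified coordinate.

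## 1. Introduction

Quadtrees [12] and $k$-d trees [1] are the standard general-purpose structures for storing points of $\mathbb R^d$ and retrieving those in a given region. Their probabilistic analysis is very precise, but it rests on two assumptions: the coordinates of a data point are independent, and the query is parallel to the axes. In applications, attributes are correlated, and queries include balls, half-spaces and polytopes. One would like to know whether the known exponents and limit processes belong to the data structures or only to the model. We show that they persist without either assumption.

**Trees and range search.** Let $B\subset\mathbb R^d$ be a closed box, possibly unbounded, and let $X_1,X_2,\ldots$ be points of $B$. Initially there is a single empty cell, $B$. The point $X_k$ is stored in the empty cell $Q_k$ that contains it, and this cell is cut through $X_k$. In a *quadtree* the cut is made along all $d$ coordinates and creates $2^d$ children. In a *$k$-d tree* it is made along one coordinate, which changes cyclically with the depth; any starting coordinate is allowed.

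Cells are closed boxes. Those that hold a point are *nodes*, and the empty ones are *leaves*. A *round* is one level of a quadtree or $d$ levels of a $k$-d tree, so each coordinate is cut once per round.

A query with range $A$ visits the nodes whose cell meets $A$. After $n$ insertions, let $V_n(A)$ be their number and let $N_n(A)$ be the number of points in $A$. These points have to be reported in any case, so the efficiency of the tree is measured by the *overhead*

$$C_n(A)=V_n(A)-N_n(A)=\#\{k\le n:\ Q_k\cap A\neq\emptyset,\ X_k\notin A\}.$$

A partial match query with one specified coordinate is the case where $A$ is a hyperplane $\{z_i=s\}$.

**Analysis of range search.** For uniform data and a uniform $s$, Flajolet and Puech [14] ($k$-d trees) and Flajolet, Gonnet, Puech and Robson [13] (quadtrees) showed that this query has mean cost asymptotic to $\kappa_i n^\beta$, where $\beta\in(0,1)$ solves

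$$(\beta+2)(\beta+1)^{d-1}=2^d. \tag{1}$$

In the plane, $\beta=(\sqrt{17}-3)/2$. Chern and Hwang [6] computed the constants, and the mean for fixed queries was studied in [8, 9].

For $d=2$, Broutin, Neininger and Sulzbach [3] proved that the rescaled cost converges as a process in $s$, and deduced the cost of the worst partial match query. Curien [7] obtained almost sure convergence for fixed $s$. Broutin and Sulzbach [4] extended the limit theorem to axis-parallel rectangles in the plane. Chanzy, Devroye and Zamora-Cura [5] had earlier bounded the mean cost of orthogonal and convex range search for uniform data; see also [10]. We know of no limit theorem for ranges that are not axis-parallel, and of no result giving the order $n^\beta$ for dependent coordinates.

These limit theorems use the fact that each subproblem is a rescaled copy of the original one, with a query described by finitely many parameters. When the coordinates are dependent, every cell carries a different law. When the range is convex, the space of queries is infinite-dimensional, and a query might do much worse than $n^\beta$ by following the crowded parts of the partition.

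## 2. Main results and implications

We write $\|z\|$ for the maximum norm on $\mathbb R^d$, also used for diameters, and $|Q|$ for Lebesgue measure. The points $X_k$ are independent with common law $\mu$. We call $\mu$ *admissible* if it has a density $e^{-W}$ on $B$ such that:

- **(H1)** $W-W_0$ is bounded for some convex function $W_0:B\to\mathbb R$.
- **(H2)** For some $\alpha\in(0,1]$ and $b,L\ge0$, we have $|W(z)-W(z')|\le L(1+\|z\|)^b\|z-z'\|^\alpha$ whenever $z,z'\in B$ and $\|z-z'\|\le1$.

Every positive Hölder density on a compact box is admissible, and so is every nondegenerate Gaussian law.

A Borel set $A$ is *monotone* if $A+\Omega\subset A$ for one of the $2^d$ closed orthants $\Omega$. It is a *lower set* if $\Omega=(-\infty,0]^d$. Half-spaces are monotone, and so are regions bounded by arbitrary staircases. Let $\mathcal M$ be the class of monotone sets, and let $\mathcal R$ consist of $\mathcal M$ and all closed convex sets. We write $\|F\|_{\mathcal A}=\sup_{A\in\mathcal A}|F(A)|$. Such suprema may be read with outer expectations, since the proofs bound them by measurable variables.

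**Theorem 1.** *Let $d\ge2$ and let $\mu$ be admissible. For the quadtree and for the $k$-d tree, there are a random function $Z:\mathcal R\to[0,\infty)$ and a constant $\varepsilon>0$ such that, for every $p\ge1$,*

$$\mathbf E\big[\|n^{-\beta}C_n-Z\|_{\mathcal R}^p\big]^{1/p}=O(n^{-\varepsilon})\qquad\text{and}\qquad \mathbf E\big[\|Z\|_{\mathcal R}^p\big]<\infty .$$

*In particular, almost surely, $n^{-\beta}C_n\to Z$ uniformly on $\mathcal R$.*

The next result describes the limit and shows that $n^\beta$ is the true order.

**Theorem 2.** *In the setting of Theorem 1, the following hold.*

1. *Almost surely, $Z$ is continuous for the Hausdorff distance on nonempty compact convex sets. It is also a valuation: $Z(K\cup K')+Z(K\cap K')=Z(K)+Z(K')$ whenever $K$, $K'$ and $K\cup K'$ are closed and convex.*
2. *Almost surely, $Z=\sum_Q\mu(Q)^\beta Z^Q$. The sum is over the children of the root, and $Z^Q$ is the limit field of the subtree in $Q$, whose data have law $\mu_Q=\mu(\cdot\mid Q)$.*
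3. *Let $A$ be a monotone set, a closed convex set with nonempty interior, or a hyperplane. If $\partial A$ meets the interior of $B$, then $Z(A)>0$ almost surely.*

For uniform data the mean is an explicit weighted surface area. Let $\pi_i$ be the probability density on $(0,1)^d$, extended by zero, given by

$$\pi_i(z)\ \propto\ \big(z_i(1-z_i)\big)^{\beta/2}\prod_{j\ne i}\big(z_j(1-z_j)\big)^{(\beta-1)/2}.$$

Let $\kappa_i>0$ be the partial match constants above (Lemma 12 gives a self-contained definition), and put

$$\Psi(A)=\frac12\sum_{i=1}^d\kappa_i\int\big(\mathbf 1_{A-\mathbb R_+e_i}-\mathbf 1_{A+\mathbb R_+e_i}\big)\,\partial_i\pi_i\,dz. \tag{2}$$

A line parallel to $e_i$ meets $A\in\mathcal R$ in an interval. Its contribution to the $i$th integral is the sum of the values of $\pi_i$ at the endpoints of that interval.

**Theorem 3.** *If $\mu$ is uniform on $[0,1]^d$, then $\mathbf E[Z(A)]=\Psi(A)$ for all $A\in\mathcal R$. In particular, for a convex body $K$ with unit normal $\nu$ and surface measure $dS$,*

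$$n^{-\beta}\,\mathbf E[C_n(K)]\ \to\ \frac12\sum_{i=1}^d\kappa_i\int_{\partial K}\pi_i\,|\nu_i|\,dS .$$

For $d=2$ and $A=\{s\}\times[0,1]$, this is the formula of [8], proportional to $(s(1-s))^{\beta/2}$.

Since the convergence is uniform, it applies to ranges chosen after seeing the tree.

**Corollary 4.** *Let $\mathcal A$ be the class of hyperplanes, of closed half-spaces, of closed convex sets or of monotone sets. Then*

$$n^{-\beta}\sup_{A\in\mathcal A}C_n(A)\ \to\ \sup_{A\in\mathcal A}Z(A)\in(0,\infty),$$

*almost surely and with all moments. Moreover, the maximum over closed convex $K$ of the number of nodes whose cell meets both $K$ and $K^c$ is almost surely of exact order $n^\beta$.*

The last quantity governs range counting, where the search stops at cells contained in $K$. For the total cost of reporting, we have the following expansion.

**Corollary 5.** *Almost surely and in every $L^p$, $\ \|n^{-\beta}(V_n-n\mu)-Z\|_{\mathcal R}\to0$.*

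For uniform data and axis-parallel ranges, these statements contain the functional limit theorems of [3, 4]. They also contain the almost sure version asked for in [7] and the extension to $d\ge3$ conjectured in [4]. Conventions on the boundaries of cells are immaterial there, because $Z$ is continuous.

Theorem 1 also holds for the image of an admissible law under increasing homeomorphisms of the coordinate axes. Such maps preserve the tree and the class $\mathcal M$, and Lemma 8 reduces convex ranges to monotone ones.

Some assumption on $\mu$ is needed: for data spread along the line $z_1+z_2=1$, the range $\{z_1+z_2<1\}$ has overhead $n$. We do not address the smaller scales that govern flats of codimension two or more, for which $\Psi$ vanishes.

**Plan of the paper.** Section 3 explains the method and proves Theorem 1 from two ingredients. The first is a uniform estimate of the mean for uniform data, proved in Section 4. The second is a bound on long cells, proved in the Appendix. Section 5 treats the limit field, and Section 6 proves the corollaries.

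## 3. Comparison of two time scales

### 3.1. Overview of the method

Put $\theta=1-1/d$. The $d$ numbers $\theta+2,\theta+1,\ldots,\theta+1$ have arithmetic mean $2$, so their product is less than $2^d$. Hence

$$\tfrac12\le\theta<\beta<1. \tag{3}$$

We freeze the tree at a time $m$ and look at it again at a slightly later time $t$. The overhead is then a sum of about $m^\beta$ small independent terms, one for each leaf cut by the range. Inequality (3) is used in two ways. First, only about $\exp(m^\theta)$ monotone sets can be told apart at resolution $m^{-1/d}$, so concentration holds for all of them at once. Second, the density is almost constant in all but about $m^\theta$ leaves, so the conditional mean can be computed as if the data were uniform.

Conditioning at an intermediate time is the idea used by Curien [7] for a fixed query, following Bertoin and Gnedin [2]. The field $Z_m$ below extends the martingales of [3, 7], although it need not be a martingale. The grid approximation of lower sets is classical; see [11].

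**Notation.** An integrable log-concave function decays exponentially, so (H1) gives

$$e^{-W(z)}\le c_0^{-1}e^{-c_0\|z\|}\qquad\text{for some }c_0>0. \tag{4}$$

The constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, on the order $p$ of the moment considered, and on the constants in (H1), (H2) and (4). The letter $c$ denotes positive constants that do not depend on $p$. We write $\|\cdot\|_p$ for the $L^p$ norm and $B_R=B\cap[-R,R]^d$.

A bounded box $Q$ has lower corner $a(Q)$ and side lengths $w_j(Q)$. We denote by $A_Q$ the image of $A$ under the coordinatewise increasing affine map from $Q$ onto $[0,1]^d$.

Let $(\Pi_t)$ be an independent Poisson process of rate one. Put $P_t=C_{\Pi_t}$, and let $\mathcal F_t$ be the history up to time $t$. For uniform data on the unit cube, put $G(t,A)=\mathbf E[P_t(A)]$. The two ingredients are as follows.

**Proposition 6.** *There is $\eta\in(0,\beta)$ such that $|G(t,A)-t^\beta\Psi(A)|\lesssim t^{\beta-\eta}$ for all $t>0$ and $A\in\mathcal M$.*

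**Proposition 7.** *There is $q\ge1$ such that, for all large $R$, all $\rho\in(0,1)$ and all $p\ge1$, the cells of the infinite tree built in $B_R$ from the law $\mu(\cdot\mid B_R)$ satisfy*

$$\Big\|\sum_{Q:\ \operatorname{diam}Q>\rho}\mu(Q)^\theta\Big\|_p\lesssim (R/\rho)^{2q+1}.$$

We record some properties of $\Psi$. It is nonnegative and bounded, and it vanishes if $A$ contains or misses the unit cube. For a lower set, $A+\mathbb R_+e_i$ is a union of lines parallel to $e_i$, so

$$\Psi(A)=\int_AD,\qquad\text{where } D=\tfrac12\sum_i\kappa_i\,\partial_i\pi_i. \tag{5}$$

Since $\beta>1/2$, we have $D\in L^{4/3}$. By Hölder's inequality and symmetry, if $A$ and $A'$ are monotone for the same orthant, then

$$|\Psi(A)-\Psi(A')|\lesssim \big|(A\triangle A')\cap[0,1]^d\big|^{1/4}. \tag{6}$$

Finally, shifting one coordinate at a time shows that, for $A\in\mathcal M$,

$$\big|(A\triangle(A+y))\cap[0,1]^d\big|\le d\|y\|. \tag{7}$$

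### 3.2. Two reductions

The first reduction is an instance of inclusion–exclusion for the Euler characteristic (see [15]). Let $H$ range over the $3^d$ products of $d$ factors taken from $\{[0,\infty),(-\infty,0],\mathbb R\}$. Let $\operatorname{sgn}H$ be $-1$ raised to the number of factors equal to $\mathbb R$.

**Lemma 8.** *If $K$ is closed and convex, then each $K+H$ is monotone, and*

$$F(K)=\sum_H\operatorname{sgn}(H)\,F(K+H)\qquad\text{for }F\in\{V_n,N_n,C_n,\mu,\Psi\}.$$

*Proof.* The set $K+H$ is $\sigma$-compact and is stable under adding any orthant contained in $H$, so it is monotone. For any convex sets $K$ and $Q$, the set $I=\{s:(K+se_j)\cap Q\ne\emptyset\}$ is an interval. Hence

$$\mathbf 1\{0\in I\}=\mathbf 1\{I\cap[0,\infty)\ne\emptyset\}+\mathbf 1\{I\cap(-\infty,0]\neq\emptyset\}-\mathbf 1\{I\ne\emptyset\}.$$

Applying this in each coordinate in turn gives

$$\mathbf 1\{K\cap Q\ne\emptyset\}=\sum_H\operatorname{sgn}(H)\,\mathbf 1\{(K+H)\cap Q\ne\emptyset\}.$$

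Take for $Q$ a cell or a single point to obtain the claim for $V_n$, $N_n$, $C_n$ and $\mu$. For $\Psi$, apply the identity to $K\pm\mathbb R_+e_i$ and single points, and use (2). ∎

The second reduction is to finitely many ranges. Given $R\ge1$ and $h\in(0,1]$, cut $\mathbb R$ into half-open intervals at the points of $h\mathbb Z\cap[-R-1,R+1]$. There are $\ell\lesssim R/h$ intervals, and their products are the *grid boxes*. For $A\in\mathcal M$, let $A^-$ be the union of the grid boxes contained in $A$, and let $A^+$ be the union of those that meet $A$. Put $S=A^+\setminus A^-$.

**Lemma 9.** *The sets $A^\pm$ are monotone for the same orthant as $A$, and belong to a fixed family $\mathcal N\subset\mathcal M$ of at most $2^d(\ell+1)^{\ell^{d-1}}$ sets. The set $S$ consists of at most $d\ell^{d-1}$ grid boxes, and*

$$\mu(S)\lesssim R^{d-1}h+\mu(B\setminus B_R),\qquad C_n(A^-)-N_n(S)\le C_n(A)\le C_n(A^+)+N_n(S).$$

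*Proof.* Suppose that $A$ is a lower set. Then so are $A^\pm$, and a lower union of grid boxes is determined by the heights of its $\ell^{d-1}$ columns. If a box meets $A$, then the box whose indices are all smaller by one is contained in $A$. So each of the at most $d\ell^{d-1}$ diagonals of the grid contains at most one box of $S$. The bound on $\mu(S)$ follows because the density is bounded.

A node counted in $C_n(A)$ is counted in $C_n(A^+)$ unless its point lies in $S$. Likewise, a node counted in $C_n(A^-)$ is counted in $C_n(A)$ unless its point lies in $S$. ∎

### 3.3. The comparison

Summing over the bounded leaves at time $m$, define

$$Z_m(A)=\sum_Q\mu(Q)^\beta\,\Psi(A_Q),\qquad \Gamma_m=1+m^{-\beta}\|P_m\|_{\mathcal M}.$$

In a $k$-d tree, $\Psi(A_Q)$ is computed with the constants $\kappa_i$ of the tree that starts with the coordinate to be cut in $Q$. The variable $\Gamma_m$ depends only on the ranks of the coordinates of the first $\Pi_m$ points, so it is $\mathcal F_m$-measurable.

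**Proposition 10.** *There are $\delta\in(0,1)$ and $c>0$ such that, for all $p\ge1$, all large $m$ and all $t\in[m^{1+\delta},m^{1+3\delta}]$,*

$$\big\|\,\|t^{-\beta}P_t-Z_m\|_{\mathcal M}\big\|_p\lesssim m^{-c}\,\|\Gamma_m\|_p .$$

*Proof.* With $q$ from Proposition 7, set

$$\sigma=\frac{\beta-\theta}{4q+4},\qquad \delta=\frac{\alpha\sigma}{10},\qquad R=\log^2m,\qquad \rho=m^{-\sigma},\qquad v=\frac{\log^2m}m,\qquad s=tv .$$

Then $m^\delta\le s\le m^{4\delta}$ for large $m$, and $80\delta\le\beta-\theta$. Call an event *negligible* if its probability is $O(m^{-a})$ for every $a$. We always have $\|t^{-\beta}P_t-Z_m\|_{\mathcal M}\lesssim1+\Pi_t$. By the Cauchy–Schwarz inequality, negligible events can therefore be discarded.

**The leaves at time $m$.** Let $\mathcal E\in\mathcal F_m$ be the event that $\Pi_m\le2m$, that the first $\Pi_m$ points lie in $B_R$, and that every leaf has $\mu$-mass at most $v$.

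The complement of $\mathcal E$ is negligible. For the first two conditions, use Poisson tails and (4). For the third, divide each coordinate into $\lceil m^2\rceil$ slabs of equal mass. A box of mass greater than $v$ contains a box of this grid, possibly spanning many slabs, of mass at least $v/2$. There are at most $m^{5d}$ such boxes, and the interior of each is empty of points with probability at most $e^{-mv/2}$. From now on we work on $\mathcal E$.

Call a leaf *good* if it is contained in $B_R$ and has diameter at most $\rho$, and *bad* otherwise. For a bad leaf $Q$, either $Q\cap B_R$ has diameter greater than $\rho$, or $Q$ misses $B_{R-1}$. Thus

$$\mu(Q)^\theta\le\mu(Q\cap B_R)^\theta\,\mathbf 1\{\operatorname{diam}(Q\cap B_R)>\rho\}+\mu(B\setminus B_{R-1})^\theta .$$

The sets $Q\cap B_R$ are cells of the tree built from the data that fall in $B_R$, and there are $O(m)$ leaves. Put $Y=m^{\theta+4\delta-\beta}\sum_{Q\text{ bad}}\mu(Q)^\theta$. By Proposition 7 and (4),

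$$\|Y\mathbf 1_{\mathcal E}\|_p\lesssim m^{\theta+4\delta-\beta}(R/\rho)^{2q+1}\lesssim m^{-(\beta-\theta)/4}. \tag{8}$$

Since every leaf has mass at most $v$,

$$\sum_{Q\text{ bad}}\big(t\mu(Q)+t^\beta\mu(Q)^\beta\big)\le(s+s^\beta)\,v^{-\theta}\sum_{Q\text{ bad}}\mu(Q)^\theta\le2m^\beta Y. \tag{9}$$

Let $\mathcal X(A)$ be the set of leaves that meet both $A$ and $A^c$. The parent of such a leaf is counted in $P_m(A)$ or in $P_m(A^c)$, and $A^c$ is monotone. Therefore

$$\#\mathcal X(A)\lesssim m^\beta\Gamma_m\qquad\text{for all }A\in\mathcal M. \tag{10}$$

Only these leaves contribute to $Z_m(A)$ and to $P_t(A)-P_m(A)$.

**The conditional mean.** Write

$$P_t(A)=P_m(A)+\sum_{Q\in\mathcal X(A)}\xi_Q,$$

where $\xi_Q$ is the overhead due to the points that arrive in $Q$ during $(m,t]$. Given $\mathcal F_m$, the $\xi_Q$ are independent. Moreover $0\le\xi_Q\le n_Q$, where the number $n_Q$ of these points is Poisson with mean $s_Q=(t-m)\mu(Q)\le s$.

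On a good leaf, the oscillation of $W$ is $O(R^b\rho^\alpha)$. So each of the $n_Q$ points can be coupled with a uniform point of $Q$, with failure probability $O(R^b\rho^\alpha)$. Since $8\delta<\alpha\sigma$, this gives

$$\big|\mathbf E[\xi_Q\mid\mathcal F_m]-G(s_Q,A_Q)\big|\lesssim R^b\rho^\alpha\,\mathbf E[n_Q^2\mid\mathcal F_m]\lesssim R^b\rho^\alpha s^2\lesssim1.$$

Also $|s_Q^\beta-(t\mu(Q))^\beta|\le(mv)^\beta\le\log^2m$. Proposition 6 now yields, for good $Q$,

$$\big|\mathbf E[\xi_Q\mid\mathcal F_m]-t^\beta\mu(Q)^\beta\Psi(A_Q)\big|\lesssim s^{\beta-\eta}.$$

We sum this using (10) and $m^\beta s^{\beta-\eta}\le t^\beta m^{-\delta\eta}\log^2m$. We bound the bad leaves by (9), and use $P_m(A)\le m^\beta\Gamma_m\le t^\beta m^{-\beta\delta}\Gamma_m$. The result is that, for all $A\in\mathcal M$,

$$\big|t^{-\beta}\mathbf E[P_t(A)\mid\mathcal F_m]-Z_m(A)\big|\lesssim m^{-c}\Gamma_m+Y. \tag{11}$$

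**Concentration on the grid.** We have $\mathbf E[e^{\xi_Q/s}\mid\mathcal F_m]\le\exp(s(e^{1/s}-1))\le e^2$. Bernstein's inequality [17, Theorem 2.8.1] states that a sum of $M$ independent variables with such a bound deviates from its mean by more than $x$ with probability at most $2\exp(-c\min\{x^2/(Ms^2),x/s\})$. By (10), on $\mathcal E$,

$$\mathbf P\Big(\big|P_t(A)-\mathbf E[P_t(A)\mid\mathcal F_m]\big|>m^\beta\Gamma_m\ \Big|\ \mathcal F_m\Big)\le2\exp(-cm^{\beta-8\delta}).$$

Take $h=m^{-1/d}$ in Lemma 9. Then $\log\#\mathcal N\lesssim m^\theta\log^{2d}m$, and $\theta<\beta-8\delta$. A union bound and (11) show that, outside a negligible event,

$$\|t^{-\beta}P_t-Z_m\|_{\mathcal N}\lesssim m^{-c}\Gamma_m+Y. \tag{12}$$

**From the grid to all ranges.** By time $t$, a bounded grid box has received $O(t/m)=O(s/\log^2m)$ points on average. Outside a negligible event, each one has received at most $s$ points, and the unbounded ones have received none. Then, for all $A\in\mathcal M$,

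$$N_{\Pi_t}(S)\le d\ell^{d-1}s\lesssim m^{\theta+5\delta}\le m^\beta. \tag{13}$$

It remains to compare $Z_m(A)$ with $Z_m(A')$ for $A'\in\{A^-,A^+\}$. On a good leaf the density is constant up to a bounded factor, so (6) gives

$$\mu(Q)^\beta|\Psi(A_Q)-\Psi(A'_Q)|\lesssim\mu(Q)^\beta\Big(\frac{\mu(S\cap Q)}{\mu(Q)}\Big)^{1/4}\le v^{\beta-1/4}\mu(S\cap Q)^{1/4}.$$

Only the leaves in $\mathcal X(A)\cup\mathcal X(A')$ contribute. By Hölder's inequality, (9) and (10),

$$|Z_m(A)-Z_m(A')|\lesssim v^{\beta-1/4}\mu(S)^{1/4}(m^\beta\Gamma_m)^{3/4}+Y\lesssim m^{-c}\Gamma_m+Y. \tag{14}$$

In the last step we used $\mu(S)\lesssim R^{d-1}m^{-1/d}$. Up to logarithms, the power of $m$ in the first term is then

$$-\beta+\frac14-\frac1{4d}+\frac{3\beta}4=\frac{\theta-\beta}4<0.$$

The last inequalities of Lemma 9, together with (13) and (14), extend (12) from $\mathcal N$ to $\mathcal M$. Taking $L^p$ norms and using (8) completes the proof. ∎

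### 3.4. The functional limit theorem: Proof of Theorem 1

Fix a large $m_0$ and put $m_{k+1}=m_k^{1+\delta}$. Since $(1+\delta)^2\le1+3\delta$, Proposition 10 applies with $m=m_k$ to every $t\in[m_{k+1},m_{k+2}]$. Applying it at $t$ and at $m_{k+1}$ gives

$$\big\|\,\|t^{-\beta}P_t-m_{k+1}^{-\beta}P_{m_{k+1}}\|_{\mathcal M}\big\|_p\lesssim m_k^{-c}\,\|\Gamma_{m_k}\|_p. \tag{15}$$

The numbers $x_k=\|\Gamma_{m_k}\|_p$ are finite, and (15) gives $x_{k+2}\le x_{k+1}+O(m_k^{-c})x_k$. As $\sum_km_k^{-c}<\infty$, they are bounded.

The right side of (15) is therefore summable. It follows that $m_k^{-\beta}P_{m_k}$ converges uniformly on $\mathcal M$, almost surely and in every $L^p$, to a limit $Z\ge0$, and that

$$\big\|\,\|t^{-\beta}P_t-Z\|_{\mathcal M}\big\|_p\lesssim t^{-c/(1+3\delta)}.$$

Each point adds at most one to the overhead, so $\|C_n-P_n\|_{\mathcal M}\le|\Pi_n-n|$. This is $O(\sqrt n)$ in every $L^p$, and $\beta>1/2$. The $L^p$ bounds of the theorem follow on $\mathcal M$. They extend to $\mathcal R$ by Lemma 8, with

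$$Z(K)=\sum_H\operatorname{sgn}(H)\,Z(K+H).$$

Since $\varepsilon$ does not depend on $p$, Markov's inequality and the Borel–Cantelli lemma give almost sure convergence. ∎

Proposition 10 also shows that $Z_{m_k}\to Z$ uniformly on $\mathcal M$, almost surely.

## 4. Uniform convergence of the mean

This section proves Proposition 6, so the data are uniform on $[0,1]^d$. By reflection, it suffices to treat lower sets. A cell meets a lower set exactly when its lower corner does, so

$$P_t(A)=\sum_{k\le\Pi_t}\big(\mathbf 1_A(a(Q_k))-\mathbf 1_A(X_k)\big). \tag{16}$$

We first estimate this sum when $\mathbf 1_A$ is replaced by a smooth function. We then show that small translations of $A$ hardly change the mean, which allows us to smooth.

Let $\mathcal C_k$ be the set of the $2^{dk}$ cells obtained after $k$ rounds in the infinite tree. Each has an *address* made of $d$ words in $\{\text{left},\text{right}\}^k$. For a given address, the $d$ sides are independent, and each is obtained from $[0,1]$ by $k$ uniform cuts. Hence, for $r_j>-1$,

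$$\mathbf E\sum_{Q\in\mathcal C_k}\prod_jw_j(Q)^{r_j}=\prod_j\Big(\frac2{r_j+1}\Big)^k. \tag{17}$$

Put $\lambda=(\beta+2)/(2\beta+2)<1$. Both $(\beta+2)/(\beta+3)$ and $(\beta+1)/(\beta+2)$ are less than $\lambda$. So (1) and (17) give

$$\mathbf E\sum_{Q\in\mathcal C_k}w_i(Q)|Q|^\beta=1,\qquad \mathbf E\sum_{Q\in\mathcal C_k}w_i(Q)|Q|^\beta\operatorname{diam}Q\lesssim\lambda^k. \tag{18}$$

**Lemma 11 (Unfolding).** *Let $\psi$ be a measurable function of a cell and its point, with $|\psi|\le1$. Let $\Sigma(t,Q)$ be the expected sum of $\psi$ over the nodes of a tree with root cell $Q$, built from a Poisson$(t|Q|)$ number of uniform points. Then*

$$\Sigma(t,[0,1]^d)=\mathbf E\sum_{Q\in\mathcal C_k}\Sigma(t,Q)+O(4^{dk}).$$

*Proof.* The first $k$ rounds contain fewer than $2^{dk}$ nodes. If $Q\in\mathcal C_k$ is created at time $T_Q$, its subtree has conditional mean $\Sigma((t-T_Q)_+,Q)$. This differs from $\Sigma(t,Q)$ by at most $|Q|T_Q$. Given the cells, $T_Q$ is a sum of at most $dk$ exponential variables with rates at least $|Q|$. Thus $\mathbf E[|Q|T_Q]\le dk$, and the total error is at most $(dk+1)2^{dk}$. ∎

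Let $F_i(t)=\mathbf E\sum_{k\le\Pi_t}w_i(Q_k)$. This is the mean cost of a partial match query whose $i$th coordinate is specified uniformly at random. Its asymptotics are classical [6, 13, 14]; we include a short proof of the form that we need.

**Lemma 12.** *There are $\kappa_i>0$ and $c\in(0,\beta)$ such that $F_i(t)=\kappa_it^\beta+O(t^{\beta-c})$ for all $t>0$.*

*Proof.* Since $F_i(t)\le t$, only $t\geq1$ needs attention. By this bound and Lemma 11,

$$F_i(t)=\mathbf E\sum_{Q\in\mathcal C_1}w_i(Q)F_i(t|Q|)+E(t),\qquad |E(t)|\lesssim\min(t,1).$$

Put $g(x)=e^{-\beta x}F_i(e^x)$ and $f(x)=e^{-\beta x}E(e^x)$. Then $g(x)=f(x)+\mathbf E[g(x-S_1)]$, where $S_1$ has law $\mathbf E\sum_{Q\in\mathcal C_1}w_i(Q)|Q|^\beta\delta_{-\log|Q|}$. By (17), $S_1$ is a sum of $d$ independent exponential variables with rates $\beta+2,\beta+1,\ldots,\beta+1$.

Let $(S_k)$ be the random walk with these increments. As $g(x)\le e^{(1-\beta)x}$, iteration gives

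$$g(x)=f(x)+\int_0^\infty f(x-y)u(y)\,dy,$$

where $u$ is the renewal density of $(S_k)$. The walk records the return times of an irreducible Markov chain that cycles through $d$ states. So $u(y)$ is a constant multiple of one of its transition probabilities, and $u(y)$ converges exponentially fast as $y\to\infty$. Since $|f(x)|\lesssim\min(e^{-\beta x},e^{(1-\beta)x})$, it follows that $g(x)=\kappa_i+O(e^{-cx})$ for some $\kappa_i\ge0$.

Given the cells, a cell $Q\in\mathcal C_k$ receives its point at a time with mean at most $(dk+1)/|Q|$. By Markov's inequality,

$$F_i(t)\ge\tfrac12\,\mathbf E\big[e^{\beta S_k};\ e^{S_k}\le t/(2dk+2)\big].$$

Take $k=\lfloor(1-\epsilon)\log t/\mathbf E S_1\rfloor$ for a small $\epsilon>0$. The law of large numbers gives $F_i(t)\ge t^{\beta(1-2\epsilon)}$ for large $t$. This excludes $\kappa_i=0$. ∎

**Lemma 13 (Smooth ranges).** *There is $c_1\in(0,\beta)$ with the following property. If $\phi:\mathbb R^d\to[0,1]$ has first and second derivatives bounded by $M\ge1$, then for $t\ge1$,*

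$$\mathbf E\sum_{k\le\Pi_t}\big(\phi(a(Q_k))-\phi(X_k)\big)=t^\beta\int\phi D+O(Mt^{\beta-c_1}).$$

*Proof.* Apply Lemma 11, and inside each $Q\in\mathcal C_k$ replace $\nabla\phi$ by its value at $a(Q)$. A stored point is uniform in its cell. So the left side equals

$$O(4^{dk})-\frac12\sum_i\mathbf E\sum_{Q\in\mathcal C_k}w_i(Q)F_i(t|Q|)\Big(\partial_i\phi(a(Q))+O(M\operatorname{diam}Q)\Big).$$

By Lemma 12 and (18), this is

$$-\frac{t^\beta}2\sum_i\kappa_i\,\mathbf E\sum_{Q\in\mathcal C_k}w_i(Q)|Q|^\beta\,\partial_i\phi(a(Q))+O\big(M(4^{dk}+2^{dk}t^{\beta-c}+\lambda^kt^\beta)\big). \tag{19}$$

Let $\varpi_r(x)=(x(1-x))^{(r-1)/2}$. Direct integration, as in [3, Lemma 8], gives

$$\int_x^1u^{r-1}\varpi_r\Big(\frac xu\Big)du+\int_0^x(1-u)^{r-1}\varpi_r\Big(\frac{x-u}{1-u}\Big)du=\frac2{r+1}\varpi_r(x).$$

Use this with $r=\beta+1$ in coordinate $i$ and with $r=\beta$ in the others. Let $\pi_i^Q$ be the affine image of the law $\pi_i$ on $Q$. By (1),

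$$\pi_i=\mathbf E\sum_{Q\in\mathcal C_k}w_i(Q)|Q|^\beta\,\pi_i^Q.$$

Together with (18), this shows that the expectation in (19) is $\int\pi_i\,\partial_i\phi+O(M\lambda^k)$. Since $\pi_i$ vanishes at $z_i\in\{0,1\}$, integration by parts turns the main term into $t^\beta\int\phi D$. Finally, choose $k$ so that $4^{dk}$ is of order $t^{c/2}$. ∎

The next lemma moves the root cell instead of the range. Enlarging the root cell serves a related purpose in [3, Proposition 16].

**Lemma 14 (Translations).** *Suppose that $\gamma\in[\beta,1]$ and that $G(t,A)\lesssim t^\gamma$ for all $t>0$ and all lower sets $A$. Then, for all such $t$ and $A$, all $k\ge1$ and all $\|y\|\le\epsilon\le1$,*

$$|G(t,A)-G(t,A+y)|\lesssim4^{dk}+t^\gamma\big(\lambda^k+4^{dk}\epsilon^{1/2}\big).$$

*Proof.* The quantity $G(t,A+y)$ is the mean overhead of $A$ in a tree with root cell $[0,1]^d-y$. Put $J(Q)=G(t|Q|,A_Q)$, so that $0\le J(Q)\lesssim(t|Q|)^\gamma$. By Lemma 11, up to $O(4^{dk})$, we must bound the sum over addresses of $|\mathbf EJ(Q)-\mathbf EJ(Q')|$. Here $Q$ and $Q'$ are the cells with that address in the two trees.

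At most $2d\,2^{(d-1)k}$ addresses contain a constant word. Each contributes $O(t^\gamma(1+\beta)^{-dk})$. Since $2^{d-1}/(1+\beta)^d=\lambda$, their total is $O(t^\gamma\lambda^k)$.

For any other address, couple the cuts one at a time in each coordinate. While the first $j$ cuts agree, the endpoints of the two current intervals $I_j$ and $I'_j$ differ by at most $\epsilon$. The next cuts can then be made equal, except with probability at most $\min(1,2\epsilon/|I_j|)$. This has expectation at most

$$(2\epsilon)^{1/2}\,\mathbf E|I_j|^{-1/2}=(2\epsilon)^{1/2}2^j.$$

If all cuts agree, then $Q=Q'$, because a nonconstant word makes both endpoints of the side cut points. Hence $\mathbf P(Q\ne Q')\lesssim2^k\epsilon^{1/2}$. Summing over the $2^{dk}$ addresses completes the proof. ∎

*Proof of Proposition 6.* Suppose that the hypothesis of Lemma 14 holds for some $\gamma\in[\beta,1]$. It does for $\gamma=1$, since $G(t,A)\le t$.

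For $t\ge1$, put $\epsilon=t^{-c_1/4}$, and choose $k\ge1$ so that $4^{dk}$ is of order $\epsilon^{-1/4}$. Let $\zeta$ have a fixed smooth density supported in $[-1,1]^d$, and let $\phi(z)=\mathbf P(z\in A+\epsilon\zeta)$. The first two derivatives of $\phi$ are $O(\epsilon^{-2})$. We have three estimates:

- By Lemma 14, $G(t,A)=\mathbf E[G(t,A+\epsilon\zeta)]+O(t^{\gamma-c})$.
- By (16) and Lemma 13, $\mathbf E[G(t,A+\epsilon\zeta)]=t^\beta\int\phi D+O(t^{\beta-c_1/2})$.
- By (5), (6) and (7), $\int\phi D=\mathbf E[\Psi(A+\epsilon\zeta)]=\Psi(A)+O(\epsilon^{1/4})$.

Thus there is $\eta\in(0,\beta)$, not depending on $\gamma$, such that

$$|G(t,A)-t^\beta\Psi(A)|\lesssim t^{\gamma-\eta}\qquad(t\ge1). \tag{20}$$

As $\Psi$ is bounded and $G(t,A)\le t$, the hypothesis of Lemma 14 now holds with $\max(\beta,\gamma-\eta)$ in place of $\gamma$. After finitely many steps it holds with $\gamma=\beta$, and (20) is then the claim for $t\ge1$. For $t<1$, both $G(t,A)$ and $t^\beta\Psi(A)$ are $O(t^{\beta-\eta})$. ∎

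## 5. The limit field: Proofs of Theorems 2 and 3

**The mean.** For uniform data and $A\in\mathcal M$, Proposition 6 and convergence in $L^1$ give $\mathbf E[Z(A)]=\Psi(A)$. Lemma 8 extends this to convex sets. The surface integral in Theorem 3 is obtained by projecting $\partial K$ along each $e_i$.

**Continuity and additivity.** Suppose that two sets are monotone for the same orthant and are at Hausdorff distance less than $\epsilon$. Then each is contained in a translate of the other by a vector of norm $\epsilon$. By (6) and (7), the finite sum $Z_m$ is continuous for the Hausdorff distance on such sets, and hence so is the uniform limit $Z$. The maps $K\mapsto K+H$ do not increase Hausdorff distances, so $Z$ is continuous on compact convex sets.

If $K$, $K'$ and $K\cup K'$ are closed and convex, a cell that meets both $K$ and $K'$ meets $K\cap K'$, by connectedness. So $V_n$, $N_n$ and $C_n$ are valuations, and so is $Z$.

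**The recursion.** The law $\mu_Q$ is admissible for every cell $Q$, and the subtree in $Q$ holds $(\mu(Q)+o(1))n$ of the first $n$ points. Applying Theorem 1 to the subtrees proves part 2. Iterating, we get for every cell $Q$

$$Z\ge\mu(Q)^\beta Z^Q. \tag{21}$$

**Positivity: reduction to a local statement.** It suffices to prove that $Z(A)>0$ almost surely when $A$ coincides, near a point $z$ interior to $B$, with a monotone set $A'$ such that $z\in\partial A'$.

For monotone $A$ this condition is immediate. For a hyperplane, $Z(A)$ is the sum of the values of $Z$ on the two closed half-spaces, by additivity.

Let $A$ be convex with an interior point $o$. For each orthant $\Omega$, consider the points of $\partial A$ that have an outer unit normal in $\Omega$. These finitely many closed sets cover $\partial A$. So one of them contains a neighborhood in $\partial A$ of some point $z$ interior to $B$. For this $\Omega$, put $A'=A-\Omega$.

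If $y\notin A$ is close to $z$, the segment $[o,y]$ crosses $\partial A$ in that neighborhood. A supporting half-space at the crossing point, with normal in $\Omega$, contains $A'$ and excludes $y$. Hence $A'=A$ near $z$.

We may assume that $A'$ is a lower set. Let $Q^k$ be the cell containing $z$ after $k$ rounds, and let $\mathcal G_k$ be the history of the data until $Q^k$ is created.

**The cells $Q^k$ shrink to $z$.** Let $Q\ni z$ be a cell and put $Q^*=Q\cap(z+[-1,1]^d)$. By (4), $\mu(Q)\lesssim\prod_j\min(w_j(Q),1)\le|Q^*|$. The density is bounded below on $B\cap(z+[-1,1]^d)$. So $\mu_Q$ is at least $c(z)$ times the uniform law on $Q^*$, for some $c(z)>0$.

Whenever coordinate $j$ is cut, the $j$th side of $Q^*$ therefore loses at least a quarter of its length with conditional probability at least $c(z)/4$. Thus $\operatorname{diam}Q^k\to0$ almost surely.

**The point $z$ is often central.** For bounded $Q^k$, let $x\in(0,1)^d$ be the relative position of $z$ in $Q^k$, and put

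$$U_k=\sum_j\big(x_j^{-1/2}+(1-x_j)^{-1/2}\big).$$

After a uniform cut in coordinate $j$, the new value of $x_j^{-1/2}$ has mean at most

$$\int_0^{x_j}(x_j-u)^{-1/2}du+\int_{x_j}^1(u/x_j)^{1/2}du\le2+\tfrac23x_j^{-1/2}.$$

Once $Q^k$ is small, the cuts of the next round have density at most $1.1$ with respect to uniform cuts. Then

$$\mathbf E[U_{k+1}\mid\mathcal G_k]\le\tfrac34U_k+5d,$$

which is at most $\frac78U_k$ when $U_k\ge40d$. Since $U_k\ge1$, almost surely $U_k<40d$ infinitely often. At those times $x\in[2\epsilon_0,1-2\epsilon_0]^d$, with $\epsilon_0=(40d)^{-2}/2$.

The lower set $A'_{Q^k}$ contains all points strictly below $x$ and no point strictly above $x$. Start from $y\in x-(0,\epsilon_0)^d$ and add $\epsilon_0$ to each coordinate in turn. One of these $d$ steps leaves the set. So for some $i$, a family of lines parallel to $e_i$, of measure at least $\epsilon_0^{d-1}/d$, leaves the set inside $[\epsilon_0,1-\epsilon_0]^d$. There $\pi_i$ is bounded below. It follows that, for some $c_2>0$, almost surely

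$$\Psi(A'_{Q^k})\ge c_2\qquad\text{for infinitely many }k. \tag{22}$$

**Conclusion.** Let $\mathcal D_\epsilon$ be the set of laws on the unit cube with $|W(y)-W(y')|\le\epsilon\|y-y'\|^\alpha$. The constants in Theorem 1 are uniform over $\mathcal D_1$. Choose $n$ so that $\mathbf E\|n^{-\beta}C_n-Z\|_{\mathcal M}\le c_2/8$ throughout $\mathcal D_1$. By coupling $n$ points, we can then choose $\epsilon\le1$ so that, throughout $\mathcal D_\epsilon$ and for all ranges, $n^{-\beta}\mathbf EC_n$ is within $c_2/4$ of its value for uniform data.

For a law in $\mathcal D_\epsilon$ and a set $A''\in\mathcal M$ with $\Psi(A'')\ge c_2$, Theorem 3 now gives $\mathbf EZ(A'')\ge c_2/2$. Second moments are uniformly bounded, so $\mathbf P(Z(A'')>0)\ge c_3$ for some $c_3>0$.

For large $k$, the rescaled law $\mu_{Q^k}$ belongs to $\mathcal D_\epsilon$, and $A=A'$ on $Q^k$. By (21) and (22), almost surely $\mathbf P(Z(A)>0\mid\mathcal G_k)\ge c_3$ infinitely often. The $\mathcal G_k$ increase to the $\sigma$-field of all the data. Lévy's zero–one law therefore shows that $Z(A)>0$ almost surely. ∎

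## 6. Supremum and total cost: Proofs of Corollaries 4 and 5

*Proof of Corollary 4.* The convergence follows from Theorem 1, and the limit is positive by Theorem 2.

A closed convex set $K$ is the intersection of the sets $K+\Omega$ over the orthants $\Omega$, by the separation theorem. Consider a node whose cell meets both $K$ and $K^c$. If its point is outside $K$, it is counted in $C_n(K)$. Otherwise it is counted in $C_n((K+\Omega)^c)$ for some $\Omega$. The number of such nodes thus lies between $C_n(K)$ and $(2^d+1)\|C_n\|_{\mathcal R}$. ∎

*Proof of Corollary 5.* By Theorem 1 and Lemma 8, it suffices to show that $n^{-\beta}\|N_n-n\mu\|_{\mathcal M}\to0$. This is a standard chaining argument (compare [11]). Below, $\Lambda$ denotes a power of $\log n$ that may change from line to line.

Apply Lemma 9 with $R=\log^2n$ and $h=2^{-j}$, for $0\le j\le J=\lceil d^{-1}\log_2n\rceil$. This gives sets $A_0^-\subset\dots\subset A_J^-\subset A\subset A_J^+$. Consider the sets $A_0^-$ (at level $0$), $A_j^-\setminus A_{j-1}^-$ (at level $j$) and $S=A_J^+\setminus A_J^-$ (at level $J$). Those at level $j$ have mass at most $\Lambda2^{-j}$, and range over at most $\exp(\Lambda2^{j(d-1)})$ possibilities.

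By Bernstein's inequality for binomial variables and a union bound, outside an event of probability $O(e^{-\log^2n})$, all of them satisfy

$$|N_n-n\mu|\le\Lambda\big((n2^{j(d-2)})^{1/2}+2^{j(d-1)}\big)\le\Lambda n^\theta.$$

On the remainder $A\setminus A_J^-$, the discrepancy is at most $N_n(S)+n\mu(S)\le\Lambda n^\theta$. Summing over $j$ gives $\|N_n-n\mu\|_{\mathcal M}\le\Lambda n^\theta$. On the exceptional event the discrepancy is at most $n$. Since $\theta<\beta$, both modes of convergence follow. ∎

## Appendix. About long cells: Proof of Proposition 7

We use two facts about log-concavity [16]: the marginals of a log-concave density are log-concave, and so is the distribution function of a log-concave density on the line.

Fix a coordinate $j$ and a number $x$. If the $j$th side of a cell $Q$ is $[x-l,x+r]$ with $l,r>0$, put

$$\Phi(Q)=\mu(Q)^\theta\Big(\frac{lr}{4R^2}\Big)^q,$$

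and otherwise put $\Phi(Q)=0$. Then $\Phi\le1$, and $\Phi$ does not increase from a cell to its children.

Since $0<\theta<1$, we have $2^\theta<1+\theta$. Choose $\chi\in(0,1/2)$ so small that

$$\omega:=\frac1{1+\theta}+\chi<2^{-\theta}.$$

We claim that, if $q$ is large enough, a cut in coordinate $j$ multiplies $\Phi$ by at most $\omega$ in expectation. Only the part containing $x$ contributes. Let $g$ and $F$ be the density and the distribution function of the $j$th marginal of $\mu_Q$. The cut is at a point $T$ with density $g$. There are two cases.

(i) *The point $x$ is near an end: $F(x)\le\chi$ or $F(x)\ge1-\chi$.* By symmetry, assume the former. If $T>x$, the part containing $x$ keeps a fraction $F(T)$ of the mass, and $F(T)$ is uniform. The expected factor is at most $\chi+\mathbf E[F(T)^\theta]=\omega$.

(ii) *The point $x$ is in the bulk: $\chi<F(x)<1-\chi$.* By (H1), there is a log-concave probability density $g_0$ with $M^{-1}g_0\le g\le Mg_0$, where $M=\exp(2\sup|W-W_0|)$. Its distribution function $F_0$ is log-concave, so $g_0/F_0$ is nonincreasing. For $0<y<r$,

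$$y\,g_0(x+y)\le\int_x^{x+y}\frac{g_0}{F_0}\le\log\frac1{F_0(x)}\le\log\frac M\chi .$$

The same bound holds to the left of $x$. The expected factor is therefore at most

$$\int_0^r\Big(\frac yr\Big)^qg(x+y)\,dy+\int_0^l\Big(\frac yl\Big)^qg(x-y)\,dy\le\frac{2M\log(M/\chi)}q .$$

This is at most $\omega$ for large $q$, which proves the claim.

A cut in any other coordinate leaves $l$ and $r$ unchanged. By concavity, it multiplies the sum of $\Phi$ over the pieces by at most $2^{1-\theta}$. This bound holds wherever the cut falls, so it also applies to the simultaneous cuts of a quadtree. Over one round, the expected sum of $\Phi$ is thus multiplied by at most

$$2^{(d-1)(1-\theta)}\omega=2^\theta\omega<1.$$

Let $\Sigma_Q$ be the sum of $\Phi$ over $Q$ and its descendants, down to a fixed finite depth of the tree. We have shown that $\mathbf E[\Sigma_Q\mid Q]\lesssim\Phi(Q)$, uniformly in that depth. We now prove by induction on the integer $p$ that

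$$\mathbf E[\Sigma_Q^p\mid Q]\lesssim\Phi(Q). \tag{23}$$

Expand the $p$th power of $\Sigma_Q=\Phi(Q)+\sum_{Q'}\Sigma_{Q'}$, where $Q'$ runs over the children of $Q$. Given the children, the $\Sigma_{Q'}$ are independent. By the induction hypothesis and $\Phi(Q')\le\Phi(Q)\le1$, every term other than the pure powers $\Sigma_{Q'}^p$ has conditional mean $O(\Phi(Q))$. Hence

$$\mathbf E[\Sigma_Q^p\mid Q]\le\mathbf E\Big[\sum_{Q'}\Sigma_{Q'}^p\ \Big|\ Q\Big]+O(\Phi(Q)).$$

Iterating down the tree bounds the left side by $O(\mathbf E[\Sigma_Q\mid Q])$, which proves (23). By monotone convergence, the sum of $\Phi$ over the infinite tree is $O(1)$ in every $L^p$.

Finally, let $Q$ be a cell of diameter greater than $\rho$. Then there are a coordinate $j$ and a point $x\in(\rho/3)\mathbb Z\cap[-R,R]$ for which $l,r\ge\rho/3$. For this pair, $\mu(Q)^\theta\le(6R/\rho)^{2q}\Phi(Q)$. There are $O(R/\rho)$ pairs $(j,x)$, and Minkowski's inequality completes the proof. ∎
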